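\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Q}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dr}{\partial}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{On the three-term expansion for the 3D magnetic Neumann Laplacian: a short proof}
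\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Raymond's three-term expansion for eigenvalues of the semi-classical Neumann Laplacian with variable magnetic field in dimension three. A volume-preserving chart makes the boundary flat and the field constant, so that only the metric varies. The harmonic oscillator in the third term can then be read off from the second-order perturbation formula. We recover the remainder $O(h^{5/2})$ and the explicit second coefficient, in which we correct one sign.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^3$ be a smooth bounded open set, let $\A\in C^\infty(\overline\Omega,\R^3)$, and put $\B=\nabla\times\A$. For $h>0$, the form
$$\int_\Omega|(ih\nabla+\A)\psi|^2\,dx,\qquad \psi\in H^1(\Omega),$$
defines a self-adjoint operator $P^h_\A$ with compact resolvent. Its lowest eigenvalue $\lambda_1^h(\A)$ governs the onset of superconductivity in strong fields \cite{FH}. Our purpose is to give a simple proof of the main theorem of \cite{R10}, which describes the eigenvalues produced by a non-degenerate well on the boundary.

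\paragraph{The half-space model.}
We write $y=(r,s,t)$, $\R^3_+=\{t>0\}$ and $D=-i\nabla$. The constant field $\B_0=(0,\cos\theta,\sin\theta)$ has the potential
$$\A_0=(V,0,0),\qquad V=t\cos\theta-s\sin\theta .$$
Let $\sigma(\theta)$ be the bottom of the spectrum of the Neumann realization of $(D+\A_0)^2$ on $\R^3_+$. Let $H(\theta)$ be the Neumann realization of $V^2+D_s^2+D_t^2$ on the half-plane $\R^2_+=\{(s,t):t>0\}$. We use two classical facts \cite{LP,HM02,FH}, valid for $0<\theta<\pi/2$.
\begin{enumerate}
\item The function $\sigma$ is smooth, positive and increasing.
\item $\sigma(\theta)$ is the bottom of the spectrum of $H(\theta)$. It is a simple isolated eigenvalue, with a positive normalized eigenfunction $u=u_\theta$.
\end{enumerate}
For $x\in\dr\Omega$, let $\nu(x)$ be the inward unit normal and $\theta(x)$ the angle between $\B(x)$ and the boundary, so that $\B\cdot\nu=\|\B\|\sin\theta$. The ground energy of the constant field $\B(x)$ on the tangent half-space at $x$ is
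$$\hat\beta(x)=\|\B(x)\|\,\sigma(\theta(x)).$$

\paragraph{Earlier results.}
Lu and Pan \cite{LP} proved that $h^{-1}\lambda_1^h(\A)$ tends to the smaller of $\inf_\Omega\|\B\|$ and $\inf_{\dr\Omega}\hat\beta$. Further terms for constant fields are given in \cite{HM04,HR}. For variable fields, Raymond \cite{R10} constructed three-term quasimodes at a non-degenerate minimum of $\hat\beta$. His proof checks the cancellations and the Hessian of $\hat\beta$ coefficient by coefficient, using a series of identities for $u_\theta$.

Aafarani, Abou Alfa, H\'erau and Raymond \cite{AAHR} later found a more conceptual proof, based on pseudo-differential operators with operator-valued symbols, a Grushin parametrix and a non-self-adjoint effective operator. They assume that the minimum is unique, global and less than $\inf_\Omega\|\B\|$, and their remainder is $o(h^2)$. They also prove the matching lower bounds, which are not part of Raymond's theorem and are not considered here.

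\paragraph{Assumptions.}
We fix $x_0\in\dr\Omega$, write $b=\|\B(x_0)\|$ and $\theta=\theta(x_0)$, and assume:
\begin{equation}\label{hyp}
b>0,\qquad 0<\theta<\frac\pi2,\qquad \hat\beta\text{ has a non-degenerate local minimum at }x_0 .
\end{equation}
After a rigid motion, $x_0=0$, $\nu(x_0)=(0,0,1)$ and $\B(x_0)=b\B_0$. The normal coordinates at $x_0$ are given by
$$\varphi(r,s)=\exp^{\dr\Omega}_{x_0}(r,s,0),\qquad \Psi(r,s,t)=\varphi(r,s)+t\,\nu(\varphi(r,s)).$$

\paragraph{The second coefficient.}
Let $K=-d\nu(x_0)$ be the second fundamental form, completed by zeros to a $3\times3$ matrix. In the frame $(e_1,e_2,e_3)=(\dr_r\varphi,\dr_s\varphi,\nu\circ\varphi)$, the normalized field has components $B_j=b^{-1}(\B\circ\Psi)\cdot e_j$. With $\sigma=\sigma(\theta)$ and $\sigma'=\sigma'(\theta)$, put
$$\beta=\dr_sB_2(0),\quad \tilde\delta=\dr_rB_1(0),\quad \eta=\dr_tB_2(0)-K_{11}\cos\theta,\quad T=\frac{\sigma'\sin\theta-\sigma\cos\theta}{\sigma\sin\theta+\sigma'\cos\theta},$$
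and define, all integrals being over $\R^2_+$,
\begin{equation}\label{C}
\begin{split}
C^{\B,K}(x_0)={}&\int\big(2\beta st-T\beta s^2+\eta t^2\big)Vu^2-\frac{2\tilde\delta}{\sin\theta}\int t|D_su|^2\\
&+2K_{11}\int tV^2u^2+2K_{22}\int t|D_su|^2+\tr K\int u\,\dr_tu .
\end{split}
\end{equation}
The second line is the quantity denoted by $\ps{H_Ku_\theta}{u_\theta}$ in \cite{R10}.

\paragraph{The third coefficient.}
Let $\Q$ be the quadratic form $\frac1{2b}\Hess_{x_0}\hat\beta$ in the variables $(r,s)$. When operators are substituted into a quadratic form, products are symmetrized. The harmonic oscillator $\Q(D_\tau,\tau/\sin\theta)$ on $L^2(\R_\tau)$ has the eigenvalues
$$\gamma_n=\Big(n-\frac12\Big)\frac{\sqrt{\det\Hess_{x_0}\hat\beta}}{b\sin\theta},\qquad n\geq1 .$$

\begin{theo}[Raymond]\label{main}
Assume \eqref{hyp}. There is $d\in\R$ with the following property. For every $n\geq1$ there are $D_n,h_n>0$ such that, for $0<h\leq h_n$, the operator $P^h_\A$ has an eigenvalue $\mu_n$ satisfying
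$$\Big|\mu_n-\Big(\hat\beta(x_0)h+C^{\B,K}(x_0)\,b^{1/2}h^{3/2}+(\gamma_n+d)h^2\Big)\Big|\leq D_nh^{5/2}.$$
\end{theo}

Taking $n=1$ gives an upper bound for the ground energy.

\begin{cor}
Under \eqref{hyp}, for $0<h\leq h_1$,
$$\lambda_1^h(\A)\leq\hat\beta(x_0)h+C^{\B,K}(x_0)\,b^{1/2}h^{3/2}+(\gamma_1+d)h^2+D_1h^{5/2}.$$
\end{cor}

\begin{rem}
We have made two conventions of \cite{R10} explicit and corrected one sign. The comparison is with the arXiv version.
\begin{enumerate}
\item That paper normalizes $b=1$ in its Section 4.2. The factor $1/b$ in $\Q$ comes from undoing this normalization, and agrees with \cite{AAHR}.
\item The derivatives defining $\beta$ and $\tilde\delta$ are those of the components of $\B$ in the moving frame, as in its Section 4.
\item The term in $\tilde\delta$ is printed there with a plus sign. This comes from the substitution $D_r\mapsto\tau$, $r\mapsto D_\tau-D_s/\sin\theta$ in its Section 5.2, which reverses the commutator $[r,D_r]$. The correct substitution is \eqref{inter} below, and it gives the minus sign in \eqref{C}.
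\end{enumerate}
\end{rem}

\paragraph{The idea and its sources.}
We follow the flow of $\B$ from the boundary to get a chart in which the field is constant and the volume element is $dy$. The problem becomes a perturbation of the metric in one fixed quadratic form. Freezing this metric at a boundary point gives the ground energy $\hat\beta$ at that point. Hence the second-order perturbation formula for the frozen problem produces the Hessian of $\hat\beta$. The solvability condition for the quasimode is the same formula with operators in place of the coordinates of the point, so nothing remains to be computed.

The transform $\U$ below and the three-step ansatz come from \cite{R10}. Making the normal flux constant on the boundary, and viewing the frozen operator as a principal symbol, are ideas of \cite{AAHR}. Straightening a divergence-free field is classical (Clebsch coordinates), and is used for interior wells in \cite{HKRV}. Lemma \ref{decay} is a variant of the Combes--Thomas argument \cite{CT}.

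\paragraph{Plan of the paper.}
Section 2 contains two lemmas on $H(\theta)$. The chart is built in Section 3, and the oscillator is obtained in Section 4. In Section 5 we construct the quasimode and evaluate the second coefficient.

Since $P^h_\A=b^2P^{h/b}_{\A/b}$, we assume from now on that $b=1$. Complex conjugation does not change the spectrum, so we work with the form $q_h(\psi)=\|(hD+\A)\psi\|^2$. We put $\eps=h^{1/2}$.

\section{The operator $H(\theta)$}

\subsection{From the half-space to the half-plane}

Let $\p=D+\A_0$ and $\Pi=(V,D_s,D_t)$. The formula
$$\U f(r,s,t)=\frac1{\sqrt{2\pi}}\int_\R e^{ir\tau}f\Big(\tau,s-\frac{\tau}{\sin\theta},t\Big)\,d\tau$$
defines a unitary map from $L^2(\R\times\R^2_+)$ onto $L^2(\R^3_+)$. Differentiating under the integral, and integrating by parts in $\tau$ for the multiplication by $r$, we find
\begin{equation}\label{inter}
\p\,\U=\U\,\Pi,\quad y\,\U=\U(Z+Y),\quad Z=\Big(-D_\tau,\frac{\tau}{\sin\theta},0\Big),\quad Y=\Big(\frac{D_s}{\sin\theta},s,t\Big).
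\end{equation}
Note that $Z$ acts only on $\tau$, whereas $Y$ and $\Pi$ act only on $(s,t)$.

The form domain of $H=H(\theta)$ is $\V=\{f\in H^1(\R^2_+):Vf\in L^2\}$. Let $\V'\supset L^2$ be its antidual. Then $\Pi:\V\to(L^2)^3$ has an adjoint $\Pi^*:(L^2)^3\to\V'$, and $H=\Pi^*\Pi:\V\to\V'$. This weak formulation contains the Neumann condition. Since $\sigma$ is simple and isolated, there is a bounded reduced resolvent $R:\V'\to\V$, characterized by
\begin{equation}\label{R}
(H-\sigma)Rg=g-\ps gu\,u,\qquad \ps{Rg}u=0 .
\end{equation}
We put $w=\Pi u$ and $\Gamma=\Pi R\Pi^*$. The operator $\Gamma$ is bounded and self-adjoint on $(L^2)^3$.

\subsection{Perturbation of the metric}

\begin{lem}\label{pert}
For a small real symmetric $3\times3$ matrix $M$,
$$E(M):=\inf_{f\in\V,\ \|f\|=1}\ps{(I+M)\Pi f}{\Pi f}=\sigma+\ps{(M-M\Gamma M)w}{w}+O(|M|^3).$$
\end{lem}

\begin{proof}
The perturbation $W=\Pi^*M\Pi$ satisfies $|\ps{Wf}f|\leq|M|\ps{Hf}f$. By analytic perturbation theory for forms \cite[Ch.~VII, \S4]{Kato}, the bottom of the spectrum remains a simple isolated eigenvalue, equal to $\sigma+\ps{Wu}u-\ps{WRWu}{u}+O(|M|^3)$. This is the stated formula.
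\end{proof}

\subsection{Decay}

Let $\D$ be the space of functions $f$ such that $s^jt^kD_s^lf\in L^2(\R^2_+)$ for all $j,k,l\geq0$.

\begin{lem}\label{decay}
Let $f\in\V$ satisfy $(H-\sigma)f=g+\Pi^*F$ with $g\in\D$ and $F\in\D^3$. Then $f\in\D$ and $\Pi f\in\D^3$. Moreover, $u$ is a Schwartz function on $\overline{\R^2_+}$, and $\int Vu^2=0$.
\end{lem}

\begin{proof}
For $k\in\R^3$, let $U_kf(s,t)=e^{i(k_2s+k_3t)}f(s+k_1/\sin\theta,t)$. These unitary operators act on $\V$ and $\V'$, and satisfy $U_k\Pi=(\Pi-k)U_k$. A function $f$ belongs to $\D$ exactly when $k\mapsto U_kf$ is $C^\infty$ with values in $L^2$.

Fix $\rho\in C_c^\infty(\R^2_+)$ with $\ps\rho u\neq0$, and let $L=H-\sigma+\ps\cdot\rho\rho:\V\to\V'$. Like $H-\sigma$, this operator is Fredholm of index zero. It is injective, since $\ps{Lv}v=0$ forces $v\in\mathbb Cu$ and $v\perp\rho$. So $L$ is invertible, and so is
$$L_k=U_kLU_k^{-1}=(\Pi-k)^*(\Pi-k)-\sigma+\ps\cdot{U_k\rho}U_k\rho ,$$
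which depends smoothly on $k$ in $\mathcal L(\V,\V')$. Therefore
$$U_kf=L_k^{-1}\big(U_kg+(\Pi-k)^*U_kF+\ps f\rho U_k\rho\big)$$
is smooth with values in $\V$, and $U_k\Pi f=(\Pi-k)U_kf$ is smooth with values in $(L^2)^3$. This proves the first assertion.

In particular $u,D_tu\in\D$. The equation $D_t^2u=(\sigma-V^2-D_s^2)u$ gives $D_t^ju\in\D$ for all $j$ by induction, so $u$ is a Schwartz function. Finally, $\|(\Pi+k)u\|^2=\|\Pi U_ku\|^2$ is minimal at $k=0$. Its derivative in $k_1$ at this point is $2\int Vu^2$.
\end{proof}

\section{Coordinates along the field lines}

\begin{lem}\label{chart}
There is a smooth diffeomorphism $\Phi$ from a neighbourhood of $0$ in $\overline{\R^3_+}$ onto a neighbourhood of $x_0$ in $\overline\Omega$ such that
$$\Phi(0)=x_0,\qquad \Phi'(0)=I,\qquad \det\Phi'=1,\qquad \Phi'\,\B_0=\B\circ\Phi .$$
\end{lem}

\begin{proof}
The function $j=\det(\dr_r\varphi,\dr_s\varphi,\B\circ\varphi)$ equals $\sin\theta$ at $0$. Replace the coordinate $s$ by $(\sin\theta)^{-1}\int_0^sj(r,s')\,ds'$. This change is tangent to the identity and has Jacobian $j/\sin\theta$. The new parametrization $\tilde\varphi$ of $\dr\Omega$ thus satisfies
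\begin{equation}\label{flux}
\det(\dr_r\tilde\varphi,\dr_s\tilde\varphi,\B\circ\tilde\varphi)=\sin\theta .
\end{equation}
Extend $\A$ smoothly to a neighbourhood of $\overline\Omega$, let $X^\xi$ be the flow of $\B$, and set
$$\Phi\big((r,s,0)+\xi\B_0\big)=X^\xi(\tilde\varphi(r,s)).$$
Then $\Phi'\B_0=\B\circ\Phi$ and $\Phi'(0)=I$. The side $t>0$ is mapped into $\Omega$, because $\B$ points inwards. By \eqref{flux}, $\det\Phi'=1$ on $t=0$. This remains true for $t>0$, since the flow of the divergence-free field $\B$ preserves volume.
\end{proof}

The pulled-back potential $\Phi^*\A=(\Phi')^{\mathsf T}\A\circ\Phi$ has curl $(\det\Phi')(\Phi')^{-1}\B\circ\Phi=\B_0$. Hence $\Phi^*\A=\A_0+\nabla\omega$ near $0$, with $\omega(0)=0$. For $f$ supported in the chart dilated by $1/\eps$, define $Jf$ on $\Omega$ by
$$(Jf)(\Phi(y))=\eps^{-3/2}e^{-i\omega(y)/h}f(y/\eps).$$
A change of variables gives the exact formulas
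\begin{equation}\label{form}
\ps{Jf}{Jg}=\ps fg,\qquad h^{-1}q_h(Jf,Jg)=\ps{G(\eps y)\p f}{\p g},\qquad G=\big((\Phi')^{\mathsf T}\Phi'\big)^{-1}.
\end{equation}
We write $G(y)=I+G_1(y)+G_2(y)+O(|y|^3)$, where $G_j$ is a real symmetric matrix of homogeneous polynomials of degree $j$.

\section{An effective operator on $\R$}

\subsection{The frozen metric}

\begin{lem}\label{frozen}
For all $z=(z_1,z_2,0)\in\R^3$,
$$\ps{G_1(z)w}w=0,\qquad \ps{\big(G_2(z)-G_1(z)\Gamma G_1(z)\big)w}{w}=\Q(z_1,z_2).$$
\end{lem}

\begin{proof}
Let $z$ be small. The linear map $\Phi'(z)$ has determinant $1$. It sends $\R^3_+$ onto the half-space tangent to $\Omega$ at $\Phi(z)$, and it sends $\B_0$ to $\B(\Phi(z))$. By this linear change of variables, $\ps{G(z)\p f}{\p f}$ is the magnetic Neumann form on that half-space with the constant field $\B(\Phi(z))$. Its ground energy is therefore $\hat\beta(\Phi(z))$. By \eqref{inter}, this ground energy is also $E(G(z)-I)$. Since $x_0$ is a critical point of $\hat\beta$ and $\Phi'(0)=I$, we get
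$$E(G(z)-I)=\hat\beta(\Phi(z))=\sigma+\Q(z_1,z_2)+O(|z|^3).$$
Now expand the left side by Lemma \ref{pert}, and compare the terms of degrees one and two.
\end{proof}

\subsection{The harmonic oscillator}

Let $\E=\Sch(\R)\otimes\D$ be the algebraic tensor product, which is stable under $Z$ and $Y$. By \eqref{inter}, multiplication by $G_j(y)$ corresponds under $\U$ to the symmetric operator $M_j=G_j(Z+Y)$ on $\E^3$. By Lemma \ref{decay}, $w\in\D^3$ and $\Gamma$ preserves $\E^3$. We denote by $\ps\cdot\cdot_{s,t}$ the scalar product in $(s,t)$ alone, which is a function of $\tau$.

\begin{prop}\label{eff}
There are $\Lambda_1\in\R$ and an operator $\mathcal O$ on $\Sch(\R)$ such that, for all $\phi\in\Sch(\R)$,
$$\ps{M_1(\phi w)}w_{s,t}=\Lambda_1\phi,\qquad \ps{(M_2-M_1\Gamma M_1)(\phi w)}{w}_{s,t}=\mathcal O\phi .$$
There is $d\in\R$ such that each $\gamma_n+d$ is an eigenvalue of $\mathcal O$, with an eigenfunction in $\Sch(\R)$.
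\end{prop}

\begin{proof}
We have $M_1=G_1(Z)+G_1(Y)$. The first term contributes nothing, by Lemma \ref{frozen}. This gives the first identity, with $\Lambda_1=\ps{G_1(Y)w}w\in\R$.

The operators $Z_1,Z_2$ commute with $Y$ and $\Gamma$, and $[Z_1,Z_2]$ is a constant. Hence the second identity defines $\mathcal O$ as a polynomial of degree at most two in $Z_1,Z_2$, with scalar coefficients. Its part of degree two is obtained by dropping $Y$, so it is $\Q$ by Lemma \ref{frozen}. Thus
$$\mathcal O=\Q(Z_1,Z_2)+c_1Z_1+c_2Z_2+c_0 .$$
Both $\mathcal O$ and $\Q(Z_1,Z_2)$ are symmetric, so the $c_j$ are real. Since $\Q$ is non-degenerate, we can complete the square:
$$\mathcal O=\Q(Z_1-z_1,Z_2-z_2)+d,\qquad z_1,z_2,d\in\R .$$
A translation and a modulation in $\tau$ remove $z_1$ and $z_2$. Complex conjugation then turns $\Q(Z_1,Z_2)$ into $\Q(D_\tau,\tau/\sin\theta)$. These operations preserve $\Sch(\R)$, which contains the eigenfunctions of the oscillator.
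\end{proof}

\section{The quasimode and the proof of Theorem \ref{main}}

\subsection{Solving the first three equations}

Fix $n$, put $\Lambda_2=\gamma_n+d$, and choose a normalized $\phi\in\Sch(\R)$ with $\mathcal O\phi=\Lambda_2\phi$. With $H_j=\Pi^*M_j\Pi$, define
$$f_0=\phi u,\qquad f_1=-RH_1f_0,\qquad f_2=-R\big((H_1-\Lambda_1)f_1+H_2f_0\big).$$
Lemma \ref{decay} shows successively that $f_j\in\E$ and $\Pi f_j\in\E^3$ for $j=0,1,2$. We have $\Pi f_1=-\Gamma M_1(\phi w)$ and $\ps{f_1}u_{s,t}=0$. So Proposition \ref{eff} says that
$$\ps{H_1f_0}u_{s,t}=\Lambda_1\phi,\qquad \ps{(H_1-\Lambda_1)f_1+H_2f_0}{u}_{s,t}=\Lambda_2\phi .$$
By \eqref{R}, it follows that
\begin{gather*}
(H-\sigma)f_0=0,\qquad (H-\sigma)f_1+(H_1-\Lambda_1)f_0=0,\\
(H-\sigma)f_2+(H_1-\Lambda_1)f_1+(H_2-\Lambda_2)f_0=0 .
\end{gather*}
Put $f=\U(f_0+\eps f_1+\eps^2f_2)$ and $\Lambda=\sigma+\eps\Lambda_1+\eps^2\Lambda_2$. The three equations cancel the terms of order $1$, $\eps$ and $\eps^2$ in the next expression. Hence, whenever $g$ and $\p g$ are in $L^2(\R^3_+)$,
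\begin{equation}\label{weak}
\big|\ps{(I+\eps G_1+\eps^2G_2)\p f}{\p g}-\Lambda\ps fg\big|\leq C\eps^3\big(\|g\|+\|\p g\|\big).
\end{equation}
Here and below, $C$ may depend on $n$ but not on $\eps$. By \eqref{inter}, the functions $(1+|y|)^3f$ and $(1+|y|)^3\p f$ are bounded in $L^2$ as $\eps\to0$.

\subsection{Existence of the eigenvalue}

Let $\chi$ be a smooth cutoff supported in the chart and equal to $1$ near $0$, and put $\psi=J(\chi(\eps\,\cdot)f)$. Then $\psi\in H^1(\Omega)$ and $\|\psi\|\to1$.

Given $v\in H^1(\Omega)$, let $g=J^{-1}(\tilde\chi v)$, where $\tilde\chi$ is a fixed cutoff supported in the image of $\Phi$ and equal to $1$ near $\Phi(\operatorname{supp}\chi)$. By \eqref{form}, we have $\|g\|^2+\|\p g\|^2\leq C(h^{-1}q_h(v)+\|v\|^2)$ and
$$h^{-1}q_h(\psi,v)-\Lambda\ps\psi v=\ps{G(\eps y)\p(\chi(\eps\,\cdot)f)}{\p g}-\Lambda\ps{\chi(\eps\,\cdot)f}{g}.$$
On the right, we remove $\chi$ and replace $G(\eps y)$ by $I+\eps G_1+\eps^2G_2$. By the weighted bounds on $f$ and $\p f$, this costs $O(\eps^3)(\|g\|+\|\p g\|)$. So \eqref{weak} gives
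$$\big|h^{-1}q_h(\psi,v)-\Lambda\ps\psi v\big|\leq C\eps^3\big(h^{-1}q_h(v)+\|v\|^2\big)^{1/2}.$$

Let $(v_j)$ be an orthonormal eigenbasis for $h^{-1}q_h$, with eigenvalues $\ell_j\geq0$, and write $\psi=\sum\psi_jv_j$. The choice $v=\sum\psi_j\frac{\ell_j-\Lambda}{\ell_j+1}v_j$ yields
$$\sum_j|\psi_j|^2\,\frac{(\ell_j-\Lambda)^2}{\ell_j+1}\leq C\eps^6 .$$
Since $\|\psi\|\to1$, some $j$ satisfies $|\ell_j-\Lambda|\leq C\eps^3(\ell_j+1)^{1/2}$. This forces $\ell_j$ to stay bounded, and so the eigenvalue $\mu_n=h\ell_j$ of $P^h_\A$ satisfies
$$\mu_n=\sigma h+\Lambda_1h^{3/2}+(\gamma_n+d)h^2+O(h^{5/2}).$$
This is Theorem \ref{main}, with $\Lambda_1$ as the second coefficient. It only remains to put $\Lambda_1$ in the form \eqref{C}.

\subsection{The value of $\Lambda_1$}

We compute the energy of one trial function in both charts $\Psi$ and $\Phi$.

\paragraph{The trial function.}
The frame $(e_1,e_2,e_3)$ is orthonormal up to $O(|y|^2)$, and $\Psi'=(e_1\ e_2\ e_3)(I-tK)+O(|y|^2)$. Up to $O(|y|^2)$, the inverse metric in the chart $\Psi$ is therefore $I+2tK$, the Jacobian is $1-t\tr K$, and the curl $\tilde\B$ of $\Psi^*\A$ is $(I+tK-t\tr K)(B_1,B_2,B_3)^{\mathsf T}$. In particular $\dr_t\tilde B_2(0)=\eta$.

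On the boundary, to first order, $\hat\beta=\varrho\,\sigma(\vartheta)$, where $(\varrho,\vartheta)$ are the polar coordinates of $(B_2,B_3)$. So the condition $\dr_s\hat\beta(x_0)=0$ reads
$$(\sigma\cos\theta-\sigma'\sin\theta)\,\beta+(\sigma\sin\theta+\sigma'\cos\theta)\,\dr_sB_3(0)=0,$$
that is, $\dr_sB_3(0)=T\beta$. We can write $\Psi^*\A=\tilde\A+\nabla\tilde\omega$, with $\tilde\omega(0)=0$ and
$$\tilde\A=\Big(\int_0^t\tilde B_2\,dt'-\int_0^s\tilde B_3(r,s',0)\,ds',\ -\int_0^t\tilde B_1\,dt',\ 0\Big)=\A_0+a+O(|y|^3).$$
The quadratic part $a=(a_1,a_2,0)$ is given by
$$a_1=\beta st-\tfrac12T\beta s^2+\tfrac12\eta t^2+(\text{terms odd in }r),\qquad a_2=-\tilde\delta rt+(\text{terms even in }r).$$
Now let $\phi\in\Sch(\R)$ be any real, even, normalized function. Then $F=\U(\phi u)$ is a Schwartz function on $\overline{\R^3_+}$. For a cutoff $\chi$ with small support, define $\psi$ and $\Delta$ by
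$$\psi(\Psi(y))=\eps^{-3/2}e^{-i\tilde\omega(y)/h}\chi(y)F(y/\eps),\qquad \Delta=h^{-1}q_h(\psi)-\sigma\|\psi\|^2 .$$

\paragraph{In the chart $\Phi$.}
Let $\Theta=\Psi^{-1}\circ\Phi=y+O(|y|^2)$ and $\kappa=\omega-\tilde\omega\circ\Theta$. Then $\psi=JF_\eps$, where
$$F_\eps(y)=e^{i\kappa(\eps y)/\eps^2}\chi(\Theta(\eps y))\,F(\Theta(\eps y)/\eps).$$
We have $\kappa(0)=0$ and $\nabla\kappa=\Theta^*\tilde\A-\A_0=O(|y|^2)$. By the mean value theorem, $F_\eps-F$ and its gradient are $O(\eps(1+|y|)^{-N})$ for every $N$. Since $F$ is in the kernel of the form $\|\p\cdot\|^2-\sigma\|\cdot\|^2$, this form takes the same value at $F_\eps$ and at $F_\eps-F$, and this value is $O(\eps^2)$. So \eqref{form} and Proposition \ref{eff} give
$$\Delta=\eps\ps{G_1\p F}{\p F}+O(\eps^2)=\eps\Lambda_1+O(\eps^2).$$

\paragraph{In the chart $\Psi$.}
Expanding the potential, the metric and the Jacobian, and comparing the coefficients of $\eps$ in $\Delta$, we obtain
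\begin{equation}\label{L1}
\Lambda_1=2\re\ps{aF}{\p F}+2\ps{tK\p F}{\p F}-\tr K\int_{\R^3_+}t\big(|\p F|^2-\sigma|F|^2\big).
\end{equation}
Since $\phi$ and $u$ are real, $F(-r,s,t)=\overline{F(r,s,t)}$. Hence $\re(F\,\overline{\p_1F})$ is even in $r$, while $\re(F\,\overline{\p_2F})$ and $\re(\p_1F\,\overline{\p_2F})$ are odd in $r$. The unspecified terms of $a$, and the term in $K_{12}$, therefore contribute nothing.

We evaluate the other terms by \eqref{inter}. Terms linear in $Z$ vanish because $\phi$ is even. The only term in $Z_2^2$ carries the factor $\int Vu^2=0$. This leaves
\begin{align*}
2\re\ps{aF}{\p F}&=\int\big(2\beta st-T\beta s^2+\eta t^2\big)Vu^2-\frac{2\tilde\delta}{\sin\theta}\int t|D_su|^2,\\
2\ps{tK\p F}{\p F}&=2K_{11}\int tV^2u^2+2K_{22}\int t|D_su|^2 .
\end{align*}
The last integral in \eqref{L1} equals $\int t(|\Pi u|^2-\sigma u^2)$. Testing the equation $Hu=\sigma u$ against $tu$ shows that this is $-\int u\,\dr_tu$. Thus $\Lambda_1=C^{\B,K}(x_0)$, and Theorem \ref{main} is proved. \qed

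\end{document}
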